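\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\TP}{{\mathbb{T}P}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Noether's formula for compact tropical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $12\chi(X)=K_X^2+c_2(X)$ for every compact tropical surface $X$. This contains Shaw's theorem for surfaces built from toric surfaces by sums and modifications, and the theorem of L\'opez de Medrano, Rinc\'on and Shaw for surfaces with a Delzant face structure. We cut the surface along its own $1$-skeleton and apply the Poincar\'e--Hopf theorem to the pieces.
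\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tropical manifolds are glued from Bergman fans of matroids by integer affine maps. They need not come from algebraic varieties, yet they obey many numerical laws of algebraic geometry, with the topological Euler characteristic $\chi$ standing in for the holomorphic one. For a compact tropical curve, counting vertices and edges gives $\deg K=-2\chi$. The corresponding law in dimension $2$ is Noether's formula.

Shaw conjectured this formula for all compact tropical surfaces, and proved it for those obtained from toric surfaces by tropical sums and modifications \cite[Conjecture 10 and Theorem 5.1]{Shaw}. That proof follows both Chern numbers through both operations. It needs the invariance of intersection numbers under rational equivalence, which is obtained from tropical $(1,1)$-homology. Later, L\'opez de Medrano, Rinc\'on and Shaw proved the formula for surfaces with a Delzant face structure, by applying the toric case to each face \cite[Theorem 6.3]{LRS}. They leave open which surfaces have such a structure. There is also a version for weak tropical surfaces, which come triangulated, due to Cartwright \cite{Cartwright}.

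\bigskip
The purpose of this paper is to show that neither a construction of the surface nor a subdivision into polygons is needed.

\begin{introthm}[Tropical Noether's Formula]\label{thm:intro}
Every compact tropical surface $X$ satisfies
$$12\chi(X)=K_X^2+c_2(X).$$
\end{introthm}

\begin{introcor}[Shaw]
The formula holds for every compact tropical surface obtained from tropical toric surfaces by sums and modifications.
\end{introcor}

To our knowledge Theorem \ref{thm:intro} is new in this generality. We remove a collar of the boundary of $X$ and cut the remainder along its singular locus. The result is an integral affine surface $F$ with boundary, and we never need to know the shape of its components. The Poincar\'e--Hopf theorem expresses $12\chi(F)$ as a sum over the sides and angles of $F$. Sorting this sum by the vertices of $X$ gives $K_X^2+c_2(X)$. Beyond the definitions, we use only the Poincar\'e--Hopf theorem and the classical modular discriminant. In particular the toric case is not assumed.

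Several ingredients have earlier sources. The count at an interior vertex in Lemma \ref{lem:local} is the sum of two formulas from \cite[Section 3.4]{Shaw}, and we prove it directly. Adding such vertex terms to contributions of edges and faces is the scheme of \cite{LRS} and \cite{Cartwright}. The use of the discriminant to produce the number $12$ is taken from the work of Poonen and Rodriguez-Villegas on lattice polygons \cite{PRV}. Proposition \ref{prop:twelve} is a version with boundary of the Gauss--Bonnet theorem of Kontsevich and Soibelman \cite[Section 6.5]{KS}. Our contribution is to apply such a formula to the strata of $X$ as they are, including their sides at infinity.

Section \ref{sec:prel} recalls the definitions. Section \ref{sec:affine} proves the formula for integral affine surfaces, and Section \ref{sec:Noether} deduces Theorem \ref{thm:intro}.

\section{Preliminaries}\label{sec:prel}

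\subsection{Tropical surfaces}\label{sec:models}

Let $\T=[-\infty,\infty)$, and let $M$ be a simple matroid of rank $3$ on the $n=N+1$ elements $0,\dots,N$. The letters $I,J$ denote flats of rank $2$. Any two elements lie in exactly one such flat. In $\Z^N$ put
$$u_i=-e_i\quad(i\geq1),\qquad u_0=e_1+\dots+e_N,\qquad u_I=\sum_{i\in I}u_i .$$
The cones $\langle u_i,u_I\rangle$ with $i\in I$ are the maximal cones of a unimodular fan, whose support $P$ is the \emph{fan plane} of $M$. A \emph{tropical surface} is a Hausdorff space with charts to open subsets of the closures $\overline P\subset\T^N$, whose coordinate changes are extensions of integer affine maps \cite[Section 3.1]{Shaw}. Its \emph{boundary} $\partial X$ consists of the points with some coordinate equal to $-\infty$. Throughout, $X$ is a compact tropical surface.

For $k\geq2$, let $L_k$ be the fan with $k$ rays whose generators $b_1,\dots,b_k$ span $\Z^{k-1}$ and sum to $0$. Thus $L_2=\R$. Let
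$$Q_k=\{x\in\T^k \mid \text{at most one coordinate of $x$ is less than }\max\nolimits_j x_j\},$$
so that $Q_2=\T^2$. In homogeneous coordinates, a point in the closure of $\langle u_i,u_I\rangle$ has $x_l=0$ for $l\notin I$, a common value $x_j=s$ for $j\in I\setminus i$, and $-\infty\le x_i\le s\le0$. It follows that $X$ is locally $\R\times L_k$ or $\T\times\R$ away from finitely many \emph{vertices}, which are of three types:
\begin{enumerate}
\item an \emph{interior vertex} is the origin of a fan plane that is not of the form $\R\times L_k$;
\item a \emph{boundary vertex} is the point $(-\infty,0)$ of $\T\times L_k$, with $k\geq3$;
\item a \emph{corner} is the point $(-\infty,\dots,-\infty)$ of $Q_k$, with $k\geq2$.
\end{enumerate}
We fix one such chart at each vertex. A corner lies on $k$ branches $\{x_i=-\infty\}$ of $\partial X$, and we call it \emph{multiple} if $k\geq3$.

Along $\partial X$ we use coordinates $(s,y)$, where $s$ runs along the boundary and $y\in\T$ defines it. On the $i^{th}$ branch at a corner, $y=x_i$ and $s$ is the common value of the other coordinates. Away from the vertices, coordinate changes have the form
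\begin{equation}\label{eq:change}
(s,y)\mapsto(\pm s+c,\ y+ms+c'),\qquad m\in\Z,\quad c,c'\in\R.
\end{equation}

\subsection{Chern cycles and intersection numbers}\label{sec:chern}

The definitions below are from \cite[Sections 2.4, 3.4 and 3.5]{Shaw}. The canonical cycle is $K_X=K^o-\partial X$, where $K^o$ has weight $k-2$ along the edges where $X$ is locally $\R\times L_k$. Hence
$$K_X^2=(K^o)^2-2K^o\cdot\partial X+(\partial X)^2 .$$

The self-intersection of a boundary curve is computed from its normal bundle, which is glued by the coordinate changes in $y$. A section is given in the charts by $y=g(s)$, with $g$ bounded and piecewise integer affine. Its degree is the sum of the outgoing slopes of $g$ at all points, and does not depend on the section. By interpolating along the edges of $\partial X$, we choose sections with $g=0$ near all vertices. We then round off their bends, so that $g$ is smooth and the sum of the degrees of the normal bundles is
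\begin{equation}\label{eq:nu}
\nu=\int_{\partial X}g''\,ds .
\end{equation}
By (\ref{eq:change}) the integrand is independent of the chart.

The rest of $K_X^2$ is a sum of local contributions $\kappa(x)$. Similarly, $c_2(X)$ is a sum of weights $c_2(x)$. They are as follows.
$$
\begin{array}{l|c|c}
 & \kappa(x) & c_2(x)\\ \hline
\text{interior vertex} & (n-3)^2-\sum_I(|I|-2)^2 & 3-2n+\sum_I(|I|-1)\\
\text{boundary vertex} & -2(k-2) & 2-k\\
\text{corner} & (k-2)^2-2k(k-2)+k(k-1) & 1
\end{array}
$$
Indeed, if a cycle in $P$ has weights $a_i$, $a_I$ on the rays $u_i$, $u_I$, its self-intersection at the origin is by definition $d^2-\sum_I a_I^2$, where $d=a_i+\sum_{I\ni i}a_I$. For $K^o$ we have $a_I=|I|-2$ and $d=-2+\sum_{I\ni i}(|I|-1)=n-3$. The weight $c_2(x)$ is the value at $1$ of the reduced characteristic polynomial of $M$. At a boundary vertex, one edge of $K^o$ meets $\partial X$, and it has weight $k-2$. At a corner, $K^o$ is the diagonal ray with weight $k-2$. This ray meets itself and each branch with multiplicity $1$, and so do any two distinct branches.

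Both entries of the first row vanish when $P=\R\times L_k$, and both entries of the second vanish when $k=2$. So only the vertices contribute, and
\begin{equation}\label{eq:rhs}
K_X^2+c_2(X)=\nu+\sum_{x}\bigl(\kappa(x)+c_2(x)\bigr).
\end{equation}

\begin{rem}
In \cite{Shaw} the normal bundle is written out only for simple normal crossings. At a multiple corner, or where a boundary curve crosses itself, we have trivialized the bundle of each branch by its defining coordinate $x_i$. This is the usual rule $D^2=\deg\mathcal O(D)|_D$. A reader interested only in normal crossings may skip all mention of multiple corners.
\end{rem}

\section{Integral affine surfaces}\label{sec:affine}

\subsection{Framings}

Let $F$ be a compact integral affine surface with piecewise smooth boundary, not necessarily connected or orientable. Each tangent plane $T_pF$ contains a lattice $\Lambda_p$. The boundary consists of smooth \emph{sides}, which are circles or are arcs meeting at convex \emph{angles}.

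Call a pair $(v,w)$ in $T_pF$ \emph{sheared} if
$$(v,w)=(a+tb,\ b)\qquad\text{or}\qquad(v,w)=(a,\ b-ta)$$
for a basis $(a,b)$ of $\Lambda_p$ and some $t\in\R$. In the coordinates given by $(v,w)$, the lattice $\Lambda_p$ is then
\begin{equation}\label{eq:lattices}
\Z(1,-t)+\Z(0,1)\qquad\text{or}\qquad\Z(1,0)+\Z(t,1).
\end{equation}
So the class of $t$ in $\R/\Z$ is a continuous function of the pair. It vanishes exactly when $(v,w)$ is a basis of $\Lambda_p$.

\begin{definition}
A \emph{framing} of $F$ is a continuous field of sheared pairs $(v,w)$ along each side, with $v$ tangent to the side and $w$ pointing into $F$. At an end of a side, we require $\pm v$ and $w$ to be the primitive lattice vectors along the two sides of the angle.

The \emph{twist} of a side is the degree of the loop $t\in\R/\Z$, as the side is traversed in the direction of $v$.
\end{definition}

Replacing $v$ by $-v$ changes the sign of $t$ and reverses the direction of travel, so the twist is unchanged.

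\subsection{The number twelve}

The discriminant $\Delta$ is a continuous, nowhere zero function on lattices $L\subset\CC$. It satisfies $\Delta(\lambda L)=\lambda^{-12}\Delta(L)$ for $\lambda\in\CC^*$, and Jacobi's formula
$$\Delta(\Z+\Z z)=(2\pi)^{12}\,q\prod_{m\geq1}(1-q^m)^{24},\qquad q=e^{2\pi\ii z},\quad \operatorname{Im}z>0,$$
see \cite[Chapter VII]{Serre}. The infinite product has no zeros for $|q|<1$. Hence $\Delta(\Z+\Z(t+\ii))$ winds once around $0$ as $t$ goes around $\R/\Z$.

\begin{proposition}\label{prop:twelve}
If $F$ has $\alpha$ angles and a framing of total twist $\tau$, then
$$12\chi(F)=3\alpha+\tau .$$
\end{proposition}

\begin{proof}
Passing to the orientation cover doubles all three terms. So suppose that $F$ is oriented and that $v$ follows the boundary orientation. At an angle the pair $(v,w)$ jumps to $(w,-v)$. We can therefore choose a continuous Riemannian metric on $F$ for which all the pairs $(v,w)$ are orthonormal. This makes each $T_pF$ a complex line, with $w=\ii v$ along $\partial F$. For $0\neq\xi\in T_pF$ put
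$$\Phi(\xi)=\Delta\bigl(\{z\in\CC\mid z\xi\in\Lambda_p\}\bigr)\in\CC^*,\qquad\text{so that}\qquad\Phi(\lambda\xi)=\lambda^{12}\Phi(\xi).$$

Make $v$ continuous by inserting a positive quarter turn at each angle. Up to homotopy, this is the tangent field of the boundary with its angles rounded. By the Poincar\'e--Hopf theorem, it extends to a vector field on $F$ with finitely many zeros, of total index $\chi(F)$. Around a zero of index $m$, the value of $\Phi$ on this field winds $12m$ times. Thus $\Phi(v)$ winds $12\chi(F)$ times along $\partial F$.

We now count this winding directly. Each quarter turn contributes $3$. Along a side, the two lattices in (\ref{eq:lattices}) are $\ii(\Z+\Z(t+\ii))$ and $\Z+\Z(t+\ii)$. Since $\ii^{12}=1$, in both cases $\Phi(v)=\Delta(\Z+\Z(t+\ii))$. So each side contributes its twist.
\end{proof}

\begin{example}
The bottom side of the standard triangle has $v=(1,0)$, while $w$ moves from $(0,1)$ to $(-1,1)$. Its twist is $1$, and the proposition reads $12=3\cdot3+3$.
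\end{example}

\section{Noether's formula}\label{sec:Noether}

We first move the boundary of $X$ to finite distance. Take the sections $g$ of Section \ref{sec:chern} and a large number $R$. Let $X'\subset X$ be obtained by deleting the collar $\{y<g(s)-R\}$ of $\partial X$. Near a corner, this deletes the points having some coordinate $x_i<-R$. The maps $y\mapsto\max(y,\,g(s)-\rho)$ for $\rho\in[R,\infty]$, applied to all coordinates near a corner, form a deformation retraction of $X$ onto $X'$. Therefore $\chi(X)=\chi(X')$.

Each vertex $x$ of $X$ gives a vertex of $X'$. Interior vertices stay in place, and the others move to $(-R,0)$ or $(-R,\dots,-R)$.

Let $\Sigma$ be a $2$-dimensional unimodular fan with $r$ rays and $f$ maximal cones. We name rays by their primitive generators, and the \emph{valency} of a ray is the number of maximal cones containing it. In the fans below, each ray $u$ of valency at least $2$ satisfies
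$$\sum_{\langle u,u'\rangle\in\Sigma}u'=\beta(u)\,u$$
for an integer $\beta(u)$. Summing over these rays, put
$$\theta(\Sigma)=12-6r+3f+\sum_u\beta(u).$$

\begin{lemma}\label{lem:local}
Near the vertex given by $x$, the space $X'$ is a unimodular fan $\Sigma_x$ with no ray of valency $2$, and
$$\kappa(x)+c_2(x)=\theta(\Sigma_x)+\epsilon_x ,$$
where $\epsilon_x=k$ at a multiple corner and $\epsilon_x=0$ otherwise.
\end{lemma}

\begin{proof}
At a boundary vertex, $\Sigma_x=\R_{\geq0}\times L_k$. Here $r=k+1$, $f=k$ and $\beta=0$, so both sides equal $6-3k$. At a corner with $k=2$, the fan is a quadrant and both sides equal $3$. At a multiple corner, the cones are $\langle\one,\one-e_i\rangle$, where $\one=(1,\dots,1)$. Here $r=k+1$, $f=k$ and $\beta(\one)=k-1$, so both sides equal $5-k$.

At an interior vertex, start from the fan with cones $\langle u_i,u_I\rangle$. If $M$ has $p$ flats of rank $2$, then $r=n+p$ and $f=\sum_I|I|$. We have $\beta(u_I)=1$. If $i$ lies in $d_i$ of these flats, then
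$$\sum_{I\ni i}u_I=d_iu_i+\sum_{j\neq i}u_j=(d_i-1)u_i .$$
Thus $\sum\beta=p+f-n$ and $\theta=12-7n-5p+4f$. On the other hand, $\sum_I|I|(|I|-1)=n(n-1)$ gives
$$\kappa(x)=9-5n-4p+3f,\qquad c_2(x)=3-2n-p+f,$$
and these add up to $\theta$.

It remains to erase the rays of valency $2$. Such a ray is $u_I=u_i+u_j$ with $I=\{i,j\}$, or it is $u_i=u_I+u_J$ with $I,J$ the only two flats through $i$. Suppose two of them are adjacent. Then $I=\{i,j\}$ and $J$ is the complement of $j$. So $u_J=-u_j$, and the flats other than $J$ are the pairs containing $j$. Hence $P$ is the union of the half planes $\R u_j+\R_{\geq0}u_l$ for $l\in J$. This is $\R\times L_{n-1}$, which is excluded at a vertex.

We may therefore erase these rays one by one, and each is the sum $u'+u''$ of its two neighbours. Erasing it merges two cones into the unimodular cone $\langle u',u''\rangle$. This lowers $r$ and $f$ by $1$, removes a term $\beta=1$, and lowers each of $\beta(u')$ and $\beta(u'')$ by $1$. So $\theta$ changes by $6-3-3=0$.
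\end{proof}

Let $G\subset X'$ be the set of points at which $X'$ is not locally $\R^2$. Near a vertex, $G$ is the union of the rays of $\Sigma_x$. So $G$ is a compact graph on the vertices of $X'$, if we allow an edge to be a circle without vertices. Along an \emph{inner} edge, $X'$ is locally $\R\times L_k$ with $k\geq3$. The \emph{outer} edges make up the graphs $y=g(s)-R$.

Cut $X'$ along $G$, separating the $k$ sheets along each inner edge and the maximal cones of each $\Sigma_x$. This gives a compact integral affine surface $F$ with interior $X'\setminus G$, and with one angle for each maximal cone of each $\Sigma_x$.

\begin{lemma}\label{lem:twist}
The surface $F$ has a framing of total twist
$$\tau=\nu+\sum_x\Bigl(\epsilon_x+\sum_{u\in\Sigma_x}\beta(u)\Bigr).$$
\end{lemma}

\begin{proof}
Orient an inner edge and let $v$ be its primitive tangent vector. In a chart $\R\times L_k$, the pair $(v,w_j)$ on the $j^{th}$ sheet is sheared and points inward when $w_j=b_j-t_jv$ with $t_j\in\R$. These vectors $w_j$ form an affine line. It contains the vector prescribed at an end of the side, since the cones of $\Sigma_x$ are unimodular. So we can choose $w$ continuously along every side lying over the edge.

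Since $\sum b_j=0$, we have $\sum_jw_j=hv$ for a continuous function $h$ on the edge, and locally $h=-\sum_jt_j$. The total twist over the edge is therefore the decrease of $h$ along it. This is $0$ for a circle, however the sheets are permuted. An arc starts along a ray $u=v$, where $h=\beta(u)$, and ends along a ray $u'=-v$, where $h=-\beta(u')$. So it contributes $\beta(u)+\beta(u')$.

On an outer edge, use the coordinates $(s,y)$ and take $v=(1,g')$ and $w=(0,1)$. By (\ref{eq:change}) this is consistent between charts. The pair is sheared with $t=g'$, so by (\ref{eq:nu}) the outer edges contribute $\nu$. As $g=0$ near the vertices, the pair has the prescribed values at the ends, except at a multiple corner. There the $i^{th}$ outer edge leaves in the direction $v=\one-e_i$ with $w=e_i=\one-v$, whereas the prescribed value is $w=\one$. On a short initial segment we use $w=\one-tv$ instead, with $t$ going from $0$ to $1$. This adds $1$ to the twist for each of the $k$ edges, which accounts for $\epsilon_x$.
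\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $r_x$ and $f_x$ be the numbers of rays and maximal cones of $\Sigma_x$. Then $\chi(G)=\sum_x(1-r_x/2)$, and $F$ has $\sum_xf_x$ angles. Since $\partial F$ is a union of circles,
$$\chi(X)=\chi(X')=\chi(G)+\chi(F)-\chi(\partial F)=\chi(G)+\chi(F).$$
Applying Proposition \ref{prop:twelve}, Lemma \ref{lem:twist}, Lemma \ref{lem:local} and (\ref{eq:rhs}) in turn, we obtain
\begin{align*}
12\chi(X)&=\sum_x(12-6r_x)+3\sum_xf_x+\tau\\
&=\nu+\sum_x\bigl(\theta(\Sigma_x)+\epsilon_x\bigr)\\
&=\nu+\sum_x\bigl(\kappa(x)+c_2(x)\bigr)=K_X^2+c_2(X).\qedhere
\end{align*}
\end{proof}

\begin{example}
Let $X$ be the standard tropical plane in $\TP^3$. It has one interior vertex, $4$ boundary vertices and $6$ corners, and $\nu=4$. The graph $G$ has $11$ vertices and $16$ edges, and $F$ consists of $6$ quadrilaterals, so $\chi(X)=-5+6=1$. The right side of (\ref{eq:rhs}) is $4+2+4\cdot(-3)+6\cdot3=12$.
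\end{example}

\end{document}
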